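\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bD}{{\mathbf{D}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand\oh[1]{{{\bf O}_{#1}}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Even degrees in principal blocks]{A short proof of the even degree
theorem\\ for principal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Giannelli, Malle and Vallejo showed that all
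irreducible characters in the principal $p$-block of a finite group $G$ have
odd degree exactly when $G/\oh{p'}(G)$ has odd order, provided that $p\neq7$ or
$M_{22}$ is not a composition factor of $G$. We give a shorter proof. For
groups of Lie type in non-defining characteristic we locate the required
characters by summing over the $p$-regular elements, with no classification of
blocks. For alternating groups one closed degree formula suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $B_0(G)$ be the principal $p$-block of a finite
group $G$. The characters in $B_0(G)$ have $\oh{p'}(G)$ in their kernel, so
their degrees are odd if $G/\oh{p'}(G)$ has odd order. The converse was
predicted by Navarro. Giannelli, Malle and Vallejo \cite{GMV} established it up
to one necessary exception, and the purpose of this note is to simplify their
proof.

\begin{teoA}
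 Let $G$ be a finite group and $p$ an odd prime dividing $|G|$. If $p=7$,
 assume that $G$ has no composition factor $M_{22}$. Then all characters in
 $\Irr(B_0(G))$ have odd degree if and only if $|G/\oh{p'}(G)|$ is odd.
\end{teoA}

Navarro, Robinson and Tiep \cite{NRT} characterised the same groups by the
real-valued characters in $B_0(G)$; we do not use their result. As in
\cite{GMV}, Theorem~A is deduced from a statement on simple groups.

\begin{teoB}
 Let $S$ be a finite non-abelian simple group and $p$ an odd prime dividing
 $|S|$. If $(S,p)\neq(M_{22},7)$, then some character in $\Irr(B_0(S))$ has
 even degree.
\end{teoB}

For alternating groups only a few more lines are needed to replace $2$ by any
prime below $p$, so we also recover the third theorem of \cite{GMV}.

\begin{teoC}
 Let $n\geq5$ and let $\ell<p\leq n$ be primes. Each of $B_0(\fS_n)$ and
 $B_0(\fA_n)$ contains an irreducible character of degree divisible by $\ell$.
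\end{teoC}

Our main tool is Brauer's criterion that an irreducible character lies in
$B_0(G)$ precisely when its sum over the $p$-regular elements is non-zero. This
sum is linear in the character, and it is easy to evaluate on induced
characters and on Deligne--Lusztig characters. So we need not know which of
their constituents lies in the block.

We compare with the arXiv version of \cite{GMV}. For groups of Lie type in odd
characteristic we keep its idea of using a $p$-element of the dual group with
even class size. Brauer's criterion replaces the appeal to the block theory of
Cabanes and Enguehard \cite{CE}; see also Hiss \cite{Hi} for the blocks of
semisimple characters. Elements of even class size in simple groups were found
by Beltr\'an et al.\ \cite[Thm.~2.2]{BFM}, and the use of real elements to
obtain them appears there. We give a short direct proof of what we need. It
replaces both the results of \cite{KM} on Sylow $2$-subgroups and the separate
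constructions for linear groups, unitary groups, $E_6$ and ${}^2E_6$. In
characteristic~$2$ semisimple characters have odd degree, and we supply an
argument with permutation characters for this case, which that version does not
treat separately. For alternating groups we use partitions of the same shapes
as \cite{GMV}, but a binomial formula takes the place of core towers and
Macdonald's theorem. Our reduction does not need the It\^o--Michler theorem. We
still rely on the classification of finite simple groups, and the inspection of
the sporadic character tables is unchanged.

\smallskip

Section~2 derives Theorem~A from Theorem~B, and Section~3 proves Theorem~C.
Section~4 deals with the other simple groups. Our notation for characters and
blocks is that of \cite{Nav}. In particular, $G^0$ is the set of $p$-regular
elements of $G$.

\section{Reduction to simple groups}

Here we record two elementary tools and show that Theorem~B implies Theorem~A.
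For a class function $\alpha$ of $G$ put
$$\sigma(\alpha)=\frac1{|G|}\sum_{g\in G^0}\alpha(g).$$
Brauer's criterion \cite[Thm.~3.19 and Cor.~3.25]{Nav} states that, for
$\chi\in\Irr(G)$,
\begin{equation}\label{eq:brauer}
 \chi\in\Irr(B_0(G))\quad\Longleftrightarrow\quad\sigma(\chi)\neq0.
\end{equation}

\begin{lem}\label{lem:sigma}
 Let $H\leq G$.
 \begin{enumerate}
 \item[(a)] A virtual character $\alpha$ of $G$ with $\sigma(\alpha)\neq0$ has
  an irreducible constituent in $B_0(G)$.
 \item[(b)] If $\psi\in\Irr(H)$, then $\sigma(\psi^G)=\sigma(\psi)$. Hence
  every character in $\Irr(B_0(H))$ lies under some character in
  $\Irr(B_0(G))$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:brauer} by linearity. The equality in (b) is
Frobenius reciprocity for the characteristic function of $G^0$. The last
assertion follows from it by \eqref{eq:brauer} and (a).
\end{proof}

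\begin{lem}\label{lem:real}
 Let $G$ act on a finite group $X$ by automorphisms, and let $1\neq x\in X$
 have odd order. If the orbit of $x$ contains $x^{-1}$, then it has even
 length.
\end{lem}

\begin{proof}
Inversion permutes the orbit and fixes none of its elements.
\end{proof}

\begin{proof}[Proof of Theorem A]
One implication was noted in the introduction. Conversely, suppose that all
degrees in $B_0(G)$ are odd. If $N\unlhd G$, then $G/N$ has the same property,
because $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$. So does $N$, by
Lemma~\ref{lem:sigma}(b) and Clifford's theorem. Hence every composition factor
of $G$ has this property, and Theorem~B shows that $G$ is $p$-solvable.

We may pass to $G/\oh{p'}(G)$ and so assume that $\oh{p'}(G)=1$. Then
$K=\oh{p}(G)$ contains its centraliser, by the Hall--Higman lemma. Suppose that
$G$ has an involution $y$. It acts non-trivially on $K$, hence on $K/\Phi(K)$
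by coprime action, so it moves some linear character $\nu$ of $K$. Then
$\la=\nu^{-1}\nu^y$ is non-trivial and $\la^y=\la^{-1}$. By
Lemma~\ref{lem:real} and Clifford's theorem, every irreducible character of $G$
over $\la$ has even degree. The $p$-group $K$ has only one block, so one of
these characters lies in $B_0(G)$ by Lemma~\ref{lem:sigma}(b). This
contradiction shows that $|G|$ is odd.
\end{proof}

\section{Alternating groups}

In this section we prove Theorem~C. Its case $\ell=2$ is Theorem~B for
alternating groups.

Write $n=a+m$ with $0\leq a<p$ and $p\mid m$, so that $m\geq p$. We use the
following facts from \cite{JK}. The character $\chi^\la$ of $\fS_n$ lies in
$B_0(\fS_n)$ if and only if the partition $\la$ has $p$-core $(a)$. Its
restriction to $\fA_n$ is irreducible unless $\la$ is self-conjugate, in which
case it has two constituents of equal degree. If $\chi^\la$ lies in
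$B_0(\fS_n)$, then the constituents of its restriction lie in $B_0(\fA_n)$
\cite[Thm.~9.2]{Nav}.

\begin{lem}\label{lem:degree}
 For an integer $x\neq a$ with $0\leq x<m$, let
 $$\la=\bigl(\max\{a,x\},\ \min\{a,x\}+1,\ 1^{m-1-x}\bigr).$$
 Then $\chi^\la$ lies in $B_0(\fS_n)$ and has degree
 $$d(x)=\binom na\binom{m-1}x\frac{|x-a|}{n-x}.$$
 If $\la$ is self-conjugate, then $a\leq1$ and $m=2x-1$.
\end{lem}

\begin{proof}
The hooks at the boxes $(1,1)$ and $(2,1)$ have lengths $m$ and $n-x$, in some
order. Removing the one of length $m$ leaves $(a)$, which is therefore the
$p$-core of $\la$. The other hook lengths are
$$1,\dots,a,\qquad 1,\dots,x,\qquad 1,\dots,m-1-x,$$
with one copy of $|x-a|$ omitted. The hook formula now gives the degree.

If $\la$ is self-conjugate, then so is its $p$-core, whence $a\leq1$. Comparing
the first row with the first column gives $\max\{a,x\}=m+1-x$. This excludes
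$x=0$, and so $m=2x-1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
We choose $x$ as in Lemma~\ref{lem:degree} so that $\ell$ does not divide
$n-x$, but divides one of the three factors in the numerator of $d(x)$. By
Lucas' theorem, $\ell$ divides $\binom uv$ whenever some digit of $v$ in base
$\ell$ exceeds the corresponding digit of $u$.

(1) Suppose that $\ell\mid m$. Write $m=eu$, where $e$ is a power of $\ell$ and
$\ell\nmid u$. Then $u\geq p>\ell$. Choose $x\in\{(\ell-1)e,\ (\ell-1)e+1\}$
with $\ell\nmid n-x$. Then $x<m$, and $x\neq a$ because $\ell\mid n-a$. The
digit of $x$ in the place $e$ is $\ell-1$. That of $m-1=(u-1)e+(e-1)$ is
smaller, since $\ell\nmid u$. So $\ell$ divides $\binom{m-1}x$.

(2) Suppose that $\ell\nmid m$. Take $x=a-\ell$ if $a\geq\ell$, and take
$x=a+\ell$ if $a<\ell$ and $a+\ell<m$. Then $|x-a|=\ell$, while
$n-x=m\pm\ell$ is prime to $\ell$.

(3) There remains the case $a<\ell$, $m\leq a+\ell$. It does not occur for
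$\ell=2$, since $5\leq n\leq3\ell-2$. As $m<2\ell$, we have $m=p=\ell+c$ with
$c$ even and $2\leq c\leq a$. Take $x=a+1\leq\ell$. Then $n-x=m-1$ has last
digit $c-1\neq0$. If $a<\ell-1$, the last digit of $x$ is $a+1>c-1$, so $\ell$
divides $\binom{m-1}x$. If $a=\ell-1$, the last digit of $n$ is $c-1<a$, so
$\ell$ divides $\binom na$.

This proves the assertion for $\fS_n$. It also proves it for $\fA_n$, unless
$\ell=2$ and $\la$ is self-conjugate. In that event $a\leq1$ and $m=2x-1$, so
we are in case (2) with $x=a+2$ and $n=3a+3$. As $n\geq5$, this forces
$\la=(3,2,1)$, and both constituents of the restriction have degree~$8$.
\end{proof}

\section{Groups of Lie type and sporadic groups}

We now complete the proof of Theorem~B. For the 26 sporadic groups it is a
finite inspection of the tables in \cite{Atlas}, where \eqref{eq:brauer}
decides which characters lie in the principal block. This is the check made in
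\cite[\S4]{GMV}, and we adopt it without change. Its only exception is $M_{22}$
with $p=7$, where the degrees in the principal block are $1,45,45,55,99$. In
the Tits group the Sylow $p$-subgroups for $p=3,5,13$ contain their
centralisers. So the principal block is the only block of maximal defect, and
it contains the characters of degree $2^{11}$.

By the classification we may now assume that $S=G/Z(G)$ with $G=\bG^F$. Here
$\bG$ is a simple simply connected algebraic group in characteristic $r$, and
$F$ is a Steinberg map.

\begin{thm}\label{thm:lie}
 For every odd prime $p$ dividing the order of such a simple group $S$, some
 character in $\Irr(B_0(S))$ has even degree.
\end{thm}

We treat $r$ odd and $r=2$ in turn. Let $(\bH,F)$ be dual to $(\bG,F)$ and put
$H=\bH^F$. Then $\bH$ is of adjoint type and $|[H,H]|=|S|$. The next lemma is a
variant of \cite[Thm.~2.2]{BFM}, and its first step is the well-known argument
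for the reality of semisimple elements (see \cite{TZ}).

\begin{lem}\label{lem:class}
 Suppose that $r$ is odd and $p\neq r$. Then there is an element $t\in[H,H]$ of
 order $p$ with $|H:C_H(t)|$ even.
\end{lem}

\begin{proof}
A real element of $H$ of order $p$ will do. It has even class size by
Lemma~\ref{lem:real}, and its image in the abelian group $H/[H,H]$ is trivial.

Let $W$ be the Weyl group of $\bH$. Suppose that $-1\in W$. For every
$F$-stable maximal torus, the element $-1$ of its Weyl group is $F$-stable, so
by Lang's theorem it is induced by an element of $H$. Hence all semisimple
elements of $H$ are real, and we are done.

If $-1\notin W$, then the root system is $A_l$ with $l\geq2$, $D_l$ with $l$
odd, or $E_6$, and its automorphism group is $W\times\{\pm1\}$. Twisting by an
element of $W$, we therefore find an $F$-stable maximal torus $\bD$ of $\bH$ on
which $F$ acts as $x\mapsto x^{\epsilon q}$, where $\epsilon=\pm1$ and $q$ is a
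power of $r$. Thus
$$D=\bD^F=\{x\in\bD\mid x^{q-\epsilon}=1\}\qquad\text{and}\qquad
  N_H(\bD)/D=W.$$
If $p\mid q-\epsilon$, take a root $\alpha$ and a primitive $p$th root of unity
$\zeta$. Then $t=\alpha^\vee(\zeta)$ lies in $D$, and it has order $p$ because
$\alpha(t)=\zeta^2$. The reflection in $\alpha$ inverts $t$, so $t$ is real.

Finally let $p\nmid q-\epsilon$, and put $A=\{x\in\bD\mid x^2=1\}\leq D$. Since
$\bH$ is adjoint, every root belongs to a basis of the character lattice $X$ of
$\bD$, and so is non-trivial on $A=\operatorname{Hom}(X,\{\pm1\})$. Hence
$C_{\bH}(A)^\circ=\bD$, and $C_H(A)\leq N_H(\bD)$. The quotient $C_H(A)/D$ is a
subgroup of $W$ acting trivially on $X/2X$, so it is a $2$-group by Minkowski's
lemma. Thus $p\nmid|C_H(A)|$. A subgroup of odd index in $H$ contains a
conjugate of the $2$-group $A$, so it cannot centralise an element of order
$p$. Therefore any $t\in[H,H]$ of order $p$ is as required.
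\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie} for $r$ odd]
Suppose first that $p\neq r$, and take $t$ as in Lemma~\ref{lem:class}. By
duality, $t$ and an $F$-stable maximal torus containing it determine an
$F$-stable maximal torus $\bT$ of $\bG$ and a linear character $\theta$ of
$T=\bT^F$ of order $p$. We use three standard properties of the
Deligne--Lusztig character $R=R_{\bT}^{\bG}(\theta)$.
\begin{enumerate}
\item[(i)] The degree of every irreducible constituent of $R$ is divisible by
 $|H:C_H(t)|_{r'}$, by Lusztig's Jordan decomposition \cite[\S2.6]{GM}.
\item[(ii)] As $t\in[H,H]$, the centre $Z=Z(G)$ lies in the kernel of $\theta$
 and of every constituent of $R$ \cite[Lemma~4.4]{NT}.
\item[(iii)] If $f$ is a class function of $G$ whose value at each element
 depends only on its semisimple part, then $[R,f]=[\theta,f_T]$
 \cite[Prop.~7.11]{DL}.
\end{enumerate}
By (i) and (ii), $R$ is a virtual character of $S$ all of whose constituents
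have even degree. Since $p\neq r$, we may apply (iii) to the characteristic
function of $S^0$, inflated to $G$. As $\theta$ is trivial on $(T/Z)^0$, this
gives
$$\sigma(R)=\frac{|(T/Z)^0|}{|T/Z|}\neq0.$$
By Lemma~\ref{lem:sigma}(a), some constituent of $R$ lies in $B_0(S)$.

If $p=r$, then $\Irr(B_0(S))$ consists of all irreducible characters but the
Steinberg character \cite{Hu}, whose degree is odd. By Burnside's theorem $|S|$
has an odd prime divisor other than $r$. The case just treated, applied to that
prime, provides an irreducible character of even degree.
\end{proof}

From now on let $r=2$. Let $B$ be a Borel subgroup of $S$, and let $W$ now be
the Weyl group of the $BN$-pair of $S$, with set of simple reflections
$\Delta$. For $K\subseteq\Delta$, let $P_K\leq S$ and $W_K\leq W$ be the
standard parabolic subgroups. By \cite{CIK}, the irreducible constituents of
$(1_B)^S$ can be labelled $\chi_\varphi$, for $\varphi\in\Irr(W)$, so that
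$\chi_1=1_S$ and
\begin{equation}\label{eq:cik}
 [\chi_\varphi,(1_{P_K})^S]=[\varphi,(1_{W_K})^W]
 \qquad\text{for all }K\subseteq\Delta.
\end{equation}
We quote the following consequence of the degree formulas for unipotent
characters \cite[Ch.~13]{Car}; see \cite[Thm.~6.8]{Ma}, and also \cite{Cab} for
$\Sp_{2n}(2)$.

\begin{prop}\label{prop:odd}
 Suppose that $\varphi\neq1$ and that $\chi_\varphi(1)$ is odd. Then one of the
 following holds:
 \begin{enumerate}
 \item[(a)] $S=\Sp_{2n}(2)$ with $n\geq3$, and $\varphi$ is labelled by one of
  the bipartitions $((n-1);(1))$, $((n-1,1);\emptyset)$, $(\emptyset;(n))$;
 \item[(b)] $S=F_4(2)$, and $\varphi$ is one of $\phi_{4,1}$, $\phi_{2,4}'$,
  $\phi_{2,4}''$.
 \end{enumerate}
\end{prop}

In both cases the three characters are afforded by the reflection
representations of $W$ and of the two quotients of $W$ obtained by factoring
out one class of reflections. In these representations, and in the trivial one,
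no non-zero vector is negated by two different simple reflections. Hence, for
the groups in (a) and (b),
\begin{equation}\label{eq:sgn}
 \chi_\varphi(1)\text{ odd and }|J|\geq2\quad\Longrightarrow\quad
 [\varphi_{W_J},\sgn]=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lie} for $r=2$]
Suppose first that $S$ is not one of the groups in
Proposition~\ref{prop:odd}. It is then enough to find a non-trivial constituent
of $(1_B)^S$ in $B_0(S)$. If $p\nmid|B|$, there is one by
Lemma~\ref{lem:sigma}, because
$$\sigma\bigl((1_B)^S-1_S\bigr)=1-|S^0|/|S|>0.$$
If $p\mid|B|$, then $B$ has a linear character $\theta$ of order $p$, since
$B/\oh2(B)$ is abelian. The characters $\theta^S$ and $(1_B)^S$ agree on $S^0$.
By block orthogonality \cite[Cor.~3.7]{Nav}, the character
$\rho=\sum_{\chi\in\Irr(B_0(S))}\chi(1)\chi$ vanishes outside $S^0$. Thus
$$[\theta^S,\rho]=[(1_B)^S,\rho].$$
If $1_S$ were the only constituent of $(1_B)^S$ in $B_0(S)$, both sides would
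equal~$1$. Then $\theta^S$ would have a linear constituent, necessarily $1_S$,
which contradicts $\theta\neq1_B$.

Now let $S=\Sp_{2n}(2)$ with $n\geq3$, or $S=F_4(2)$. Put
$L_K=P_K/\oh2(P_K)$ and $\mu_K=|L_K^0|/|L_K|$. Here $L_\emptyset=1$, and
$L_K\cong\fS_3$ when $|K|=1$. For $J\subseteq\Delta$ consider
$$\Theta_J=\sum_{K\subseteq J}(-1)^{|K|}(1_{P_K})^S,$$
which by Curtis's formula is induced from the Steinberg character of $L_J$. By
Lemma~\ref{lem:sigma}(b),
$$\sigma(\Theta_J)=\sum_{K\subseteq J}(-1)^{|K|}\mu_K.$$
If $p>3$, choose $J$ minimal with $p\mid|L_J|$. Then $|J|\geq2$, and $\mu_K=1$
for all $K\subsetneq J$, so $\sigma(\Theta_J)=\pm(1-\mu_J)\neq0$. If $p=3$, let
$J$ consist of two commuting simple reflections. Then
$L_J\cong\fS_3\times\fS_3$, and $\sigma(\Theta_J)=(1-\frac23)^2\neq0$.

In either case $\Theta_J$ has a constituent $\chi_\varphi$ in $B_0(S)$. From
\eqref{eq:cik} and Solomon's identity
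$\sgn=\sum_{K\subseteq J}(-1)^{|K|}(1_{W_K})^{W_J}$ we obtain
$$[\varphi_{W_J},\sgn]=[\chi_\varphi,\Theta_J]\neq0.$$
So $\chi_\varphi(1)$ is even by \eqref{eq:sgn}.
\end{proof}

This finishes the proof of Theorem~B, and with it that of Theorem~A.

\end{document}
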